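\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BP}{\mathbb P}
\newcommand{\BF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbf C}
\newcommand{\sing}[1]{{#1}_{\mathrm{sing}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[On hypersurfaces with too many lines]{On finding singular points of hypersurfaces with too many lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landsberg and Tommasi on the zeros of the canonical section attached to a family of lines, using Krull's principal ideal theorem in place of Chern classes. The same argument finds the singular points predicted by their conjecture. It thus gives an elementary proof of the Debarre--de Jong and Beheshti--Starr conjectures for lines, which were recently settled by Yu.
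\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic zero, varieties are irreducible, and $\dim\emptyset=-1$. Fix $\BP^n=\BP W$ with $n\geq 3$. For a hypersurface $X=\{P=0\}$, we denote by $\sing X$ the zero set of $dP$ and by $\BF(X)\subset G(2,W)$ the Fano scheme of lines. For a closed subvariety $B\subset G(2,W)$, the union of the lines of $B$ is $X_B$, and the union of those passing through $x$ is $\tilde\cC_x$.

\begin{conjecture}[Landsberg--Tommasi {\cite[Conjecture 1.1]{LT}}]\label{ltconj}
Suppose that $X\subset\BP^n$ has degree $d\geq n$ and that $B$ is a component of $\BF(X)$ of maximal dimension. If $\dim B\geq n-2$, then $\tilde\cC_x$ meets $\sing X$ for every $x\in X_B$.
\end{conjecture}

This was proposed as a route to the following statement. Its first half is due to O.~Debarre and J.~de Jong, and its second half to R.~Beheshti and J.~Starr.

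\begin{conjecture}\label{ddj}
A smooth hypersurface $X\subset\BP^n$ of degree $d$ has $\dim\BF(X)=2n-d-3$ if $d\leq n$, and $\dim\BF(X)\leq n-3$ if $d\geq n$.
\end{conjecture}

In \cite{B06,B14}, Beheshti proved the first half for $d\leq 8$, and in \cite{BR}, Beheshti and E.~Riedl proved it for $n\geq 2d-4$. In \cite{LT}, J.M.~Landsberg and O.~Tommasi attached to $B$ a sequence of vector bundles of binary forms whose common zeros are singular points of $X$. Their main theorem \cite[Theorem 3.6]{LT} says that, over the lines through a general point of $X_B$, the zero set of the first bundle has at least the expected dimension. This gives Conjecture~\ref{ltconj} when there is only one bundle. Their proof uses generic ampleness, positivity of Chern classes, localized top Chern classes and intersection numbers on a ruled surface.

In \cite{Yu}, C.~Yu proved Conjecture~\ref{ddj} in full. Yu passes to the Nash modification of $X_B$, compares determinants on a normalized graph closure, and shows that a top Chern class is nonzero by means of inequalities from Schubert calculus.

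We replace the intersection theory of both papers by one elementary statement, Lemma~\ref{key}. Together with Taylor's formula, it proves the theorem of Landsberg and Tommasi for any proper subbundle of the bundle of binary forms, see Theorem~\ref{main}. Applied to $dP$, it proves both conjectures with no condition on the number of bundles, see Theorem~\ref{singthm}.

\subsection{Overview}
Suppose we want a zero of a section $\sigma$ of a vector bundle $\cE(1)$ on a projective variety of dimension $r$. Suppose also that
$$\sigma=\phi_1\nu_1+\cdots+\phi_r\nu_r,$$
where the $\nu_i$ are global sections of $\cE$ and the coefficients $\phi_i$ are only rational. Take general linear forms $\ell_i$ and consider the equations $\ell_i=t\phi_i$. They have isolated solutions at $t=0$, so they have a curve of solutions along which $t$ varies. On this curve $\sigma=t^{-1}\sum\ell_i\nu_i$, and so $\sigma$ vanishes where $t=\infty$. We need no information on where the $\nu_i$ become dependent or the $\phi_i$ have poles.

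It remains to supply the $\nu_i$ on a cone of lines. For the canonical section they are derivatives in the direction of the vertex (\S\ref{proofsect}). For $dP$ they are conormal vectors to $X_B$, written in terms of Pl\"ucker coordinates (\S\ref{gausssect}).

\subsection*{Acknowledgement}
The genericity condition on $x$ in \S\ref{proofsect} comes from \cite[Lemma 4.2]{LT}. Lemmas~\ref{line} and~\ref{cone} are versions of two steps of Yu's argument, \cite[Proposition 2.1]{Yu} and \cite[\S4]{Yu}. All three are proved here. For smooth $X$, Theorem~\ref{singthm} is \cite[Theorem 1.4]{Yu}. Yu's proof needs smoothness only along the cone, so the existence of a singular point on the cone should also be regarded as implicit in \cite{Yu}. Lemma~\ref{key} is an instance of the classical method of continuity. It is related to the generalized principal ideal theorem of D.~Eisenbud and E.G.~Evans \cite{EE}, which is likewise reduced to Krull's theorem in \cite{EHU}.

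\section{The canonical section}\label{setup}

Let $B\subset G(2,W)$ be any closed subvariety, and set
$$k=\dim B+1-\dim X_B.$$
For a variety $C$ with a morphism $b\mapsto E_b$ to $B$, let $\cS$ be the rank two bundle on $C$ with fibers $E_b$, and let
$$\cI_C=\BP(\cS)=\{(z,b)\mid z\in\BP E_b\}.$$
Its projections are $\pi\colon\cI_C\to\BP W$ and $q\colon\cI_C\to C$, and we put $\cO(1)=\pi^*\cO_{\BP W}(1)$. Evaluation of forms gives maps $q^*S^j\cS^*\to\cO(j)$.

Let $\tau\colon\cB\to B$ be a birational morphism from a projective variety. For $x\in X_B$ put $\bC_x=\{b\in\cB\mid x\in\BP E_b\}$. This is a fiber of $\cI_\cB\to X_B$, so it has pure dimension $k$ when $x$ is general. For a subbundle $M\subset S^\delta\cS^*$ on $\cB$, evaluation defines the \emph{canonical section} $\sigma_M$ of $q^*M^*\otimes\cO(\delta)$. It vanishes at $(z,b)$ exactly when every form in $M_b$ vanishes at $z$.

\begin{theorem}\label{main}
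Let $M\subsetneq S^\delta\cS^*$ be a subbundle of rank $r$ on $\cB$, and let $x\in X_B$. Then the zero set of $\sigma_M$ on $q^{-1}(\bC_x)$ has dimension at least $k+1-r$, and so does its image in $\BP W$. In particular it is nonempty if $r\leq k+1$.
\end{theorem}

To see that this contains \cite[Theorem 3.6]{LT}, we recall the bundle $\hat{\mathbf M}_1$ considered there and check that it is a proper subbundle. Let $B$ be a component of $\BF(X)$ and $E\in B$ a general point. Let $J\subset S^{d-1}E^*$ be spanned by the restrictions of the partial derivatives of $P$, and let $L$ be the kernel of the multiplication $E^*\otimes J\to S^dE^*$. The construction in \cite[\S3]{LT} starts from a decomposition
$$J=\bigoplus_j p_j\cdot S^{s_j-1}E^*,\qquad \dim L=\sum_j(s_j-1),\qquad s_1\geq s_2\geq\cdots\geq 1.$$
It assumes $\delta:=d-s_1\geq1$, which is automatic for $d\geq n$. The fiber of $\hat{\mathbf M}_1$ at $E$ is the span of the $p_j$ of degree $\delta$, and $\cB$ is a birational model on which these spaces extend to a subbundle. Now $E^*\cdot J=\sum_jp_j\cdot S^{s_j}E^*$ has dimension $2\dim J-\dim L=\sum_j(s_j+1)$, so this sum is direct. The rank $r$ of $\hat{\mathbf M}_1$ therefore satisfies
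$$r(s_1+1)\leq d+1<(\delta+1)(s_1+1).$$
Thus $r\leq\delta$, as required. For general $x$, the number $k+1-r=\dim\bC_x+1-r$ is the expected dimension in the sense of \cite[\S5]{LT}.

We will use two remarks on the choice of $x$.

\smallskip
(a) \emph{Let $T\subset\cI_\cB$ be closed. A lower bound for $\dim\pi(T\cap q^{-1}(\bC_x))$ that holds for general $x\in X_B$ holds for all $x\in X_B$.} Indeed, these sets are the fibers over $X_B$ of the image of $\cI_\cB\times_\cB T$ in $X_B\times\BP W$. This image is closed, so the fiber dimension is upper semicontinuous on $X_B$.

\smallskip
(b) \emph{Let $\Omega\subset\cI_\cB$ be open and nonempty, let $x\in X_B$ be general, and let $C$ be a component of $\bC_x$. Then $(x,b)\in\Omega$ for general $b\in C$, and $\dim\pi(\cI_C)=\dim\cI_C=k+1$.} The first claim holds because the complement of $\Omega$ meets a general fiber of $\cI_\cB\to X_B$ in dimension less than $k$. For the same reason $\tau$ is injective on a dense open subset of $C$. The second claim follows, since distinct lines through $x$ meet only at $x$.

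\section{How to find a zero of a section}

\begin{lemma}\label{key}
Let $\pi\colon Z\to\BP W$ be a morphism from a projective variety, with $\dim\pi(Z)=\dim Z=N$, and put $\cO(1)=\pi^*\cO_{\BP W}(1)$. Let $\cE$ be a vector bundle on $Z$ and $\sigma\in H^0(Z,\cE(1))$. Suppose that
$$\sigma=\phi_1\nu_1+\cdots+\phi_r\nu_r,\qquad r\leq N,$$
where $\nu_i\in H^0(Z,\cE)$ and the $\phi_i$ are rational sections of $\cO(1)$. Then $\sigma$ has a zero, and $\dim\pi(\{\sigma=0\})\geq N-r$.
\end{lemma}

\begin{proof}
Set $\phi_i=0$ for $r<i\leq N$. Let $U\subset Z$ be a dense open set on which the $\phi_i$ are regular and $\pi$ has finite fibers. General linear forms $\ell_1,\dots,\ell_N\in W^*$ have a finite, nonempty set of common zeros in $U$. Consider the $N$ equations
$$\ell_i=t\phi_i,\qquad 1\leq i\leq N,$$
on the $(N+1)$-dimensional variety $U\times\mathbb A^1$. By Krull's principal ideal theorem, a solution with $t=0$ lies on an irreducible curve of solutions. Only finitely many solutions have $t=0$, so $t$ is not constant on this curve. Hence $t$ has a pole at some point $o$ of its smooth projective model $\Gamma$.

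Since $Z$ is projective, we have a morphism $\Gamma\to Z$. After pulling back to $\Gamma$,
$$\sigma=t^{-1}(\ell_1\nu_1+\cdots+\ell_r\nu_r),\qquad \ell_{r+1}=\cdots=\ell_N=0.$$
The section in parentheses is regular everywhere, so $\sigma$ vanishes at $o$. Thus the closed set $\pi(\{\sigma=0\})$ meets $\{\ell_{r+1}=\cdots=\ell_N=0\}$, which is a general linear space of codimension $N-r$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsect}

We may assume $r\leq k+1$, and by (a) we may take $x$ general. Let $\Omega\subset\cI_\cB$ be the open set of pairs $(z,b)$ such that no nonzero form in $M_b$ vanishes to order $\delta$ at $z$. It is nonempty, because the $\delta$-th powers of linear forms span $S^\delta E_b^*$ and $M_b$ is a proper subspace. Take $C$ as in (b) and put $Z=\cI_C$.

Write $x=[v]$ and fix $\ell\in W^*$ with $\ell(v)\neq0$. The vector $v$ lies in $E_b$ for every $b\in C$, so the directional derivative $\partial_v\colon S^j\cS^*\to S^{j-1}\cS^*$ is a map of bundles on $C$. Define global sections $\nu_1,\dots,\nu_\delta$ of $\cE=q^*M^*\otimes\cO(\delta-1)$ on $Z$ by
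$$\nu_i([u],b)\colon\ f\longmapsto \ell(u)^{i-1}\,(\partial_v^if)(u),\qquad f\in M_b.$$
Let $([u],b)\in Z$ be general, and suppose that $f\in M_b$ is killed by every $\nu_i$. By Taylor's formula, $f(u+tv)=f(u)$ for all $t$. This says that $f$ vanishes to order $\delta$ at $x$. Since $(x,b)\in\Omega$, we get $f=0$.

The $\nu_i$ therefore span the general fiber of $\cE$, and $r$ of them form a basis over the function field of $Z$. Expand $\sigma_M\in H^0(Z,\cE(1))$ in this basis and apply Lemma~\ref{key} with $N=k+1$. \qed

\section{Any number of bundles}\label{gausssect}

Lemma~\ref{key} can also be applied directly to $dP$. The bundles of \cite{LT} are then not needed, and we obtain the following.

\begin{theorem}\label{singthm}
Let $X\subset\BP^n$ be a hypersurface of degree $d$, and let $B\subset\BF(X)$ be a closed subvariety with
$$\dim B\geq n-2\qquad\text{and}\qquad\dim B\geq 2\dim X_B-d.$$
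Then for every $x\in X_B$ the set $\tilde\cC_x\cap\sing X$ is nonempty, of dimension at least $\dim B-n+2$.
\end{theorem}

In this section $\cB=B$, $Y=X_B$, $y=\dim Y$ and $c=n-y$. The two hypotheses become
\begin{equation}\label{hyp}
c\leq k+1,\qquad y-1-k\leq d-2.
\end{equation}
At a smooth point $z\in Y$, let $\hat T_z\subset W$ be the affine tangent space and $N_z^*\subset W^*$ its annihilator, which has dimension $c$. The Gauss map
$$\gamma\colon Y\dashrightarrow\BP(\Lambda^cW^*),\qquad z\mapsto\Lambda^cN_z^*,$$
is given, up to order and signs, by the Pl\"ucker coordinates of $\hat T_z$. Let $\Omega\subset\cI_B$ be the set of pairs $(z,E)$ such that $Y$ is smooth at $z$, $B$ is smooth at $E$, and $d\pi$ maps onto $T_zY$. It is open, and nonempty by generic smoothness.

We bound the degree of $\gamma$, first on a line and then on a cone.

\begin{lemma}\label{line}
If $(x,E)\in\Omega$, then $\gamma|_{\BP E}$ is given by forms of degree $g=y-1-k$, possibly with a common factor.
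\end{lemma}

\begin{proof}
A tangent vector to $\cI_B$ at $([u],E)$ is represented by a pair $(\dot u,\eta)$ with $\eta\in T_EB\subset\Hom(E,W/E)$ and $\dot u\equiv\eta(u)\bmod E$. Hence
$$\hat T_{[u]}/E=\{\eta(u)\mid\eta\in T_EB\}$$
whenever $([u],E)\in\Omega$, and this space has dimension $y-1$. Taking $[u]=x$, we see that the $\eta$ vanishing at $x$ form a space of dimension $\dim B-(y-1)=k$. It has a basis $\alpha\otimes w_1,\dots,\alpha\otimes w_k$, where $\alpha\in E^*$ vanishes at $x$ and the $w_i\in W/E$ are independent.

For general $u\in E$ we have $\alpha(u)\neq 0$, so the $w_i$ lie in $\hat T_{[u]}/E$. Choose $\eta_1,\dots,\eta_g\in T_EB$ such that
$$w_1,\dots,w_k,\ \eta_1(u),\dots,\eta_g(u)$$
is a basis of $\hat T_{[u]}/E$ for one such $u$, and hence for general $u$. The wedge product of these vectors has degree $g$ in $u$.
\end{proof}

\begin{lemma}\label{cone}
Let $x\in Y$ be general, let $C$ be the normalization of a component of $\bC_x$, and put $Z=\cI_C$. Then the rational map $\gamma\pi$ is given by a nonzero element $\omega\in\Lambda^cW^*\otimes H^0(Z,\cO(e))$ with $e\leq y-1-k$.
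\end{lemma}

\begin{proof}
Let $C^\circ$ be the smooth locus of $C$, and let $V\subset q^{-1}(C^\circ)$ be the largest open subset on which $\gamma\pi$ is a morphism. As $C$ and $Z$ are normal, $Z\setminus V$ has codimension at least two. Since $q^{-1}(C^\circ)$ is a $\BP^1$-bundle over a smooth variety,
$$\Pic V=\Pic q^{-1}(C^\circ)=q^*\Pic C^\circ\oplus\mathbb Z\cdot\cO(1),$$
see \cite[II.6.5, II.6.16 and Exercise II.7.9]{H}. So on $V$ the pull-back of the hyperplane bundle by $\gamma\pi$ has the form $q^*\cA\otimes\cO(e)$.

The point $x$ is smooth on $Y$, so $V$ contains the section $\{x\}\times C^\circ$. Both $\pi$ and $\gamma\pi$ are constant on this section, and restricting to it shows that $\cA$ is trivial. Thus $\gamma\pi$ is given by sections of $\cO(e)$ on $V$ with no common zero. They extend to $Z$ by normality.

Finally, $\dim(Z\setminus V)<\dim C$, so $V$ contains a general fiber $\BP E$ of $q$. On this fiber our sections are forms of degree $e$ with no common factor. By (b) we have $(x,E)\in\Omega$, and Lemma~\ref{line} gives $e\leq y-1-k$.
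\end{proof}

\begin{proof}[Proof of Theorem~\ref{singthm}]
By (a), applied to $T=\pi^{-1}(\sing X)$, we may take $x$ general. Let $Z$ and $\omega$ be as in Lemma~\ref{cone}. By \eqref{hyp} we have $e\leq d-2$, and after multiplying $\omega$ by a power of a general linear form we may assume $e=d-2$.

Put $\cE=W^*\otimes\cO(d-2)$. The contractions of $\omega$ with elements of $\Lambda^{c-1}W$ are global sections of $\cE$. At a general point $z\in Z$ they span $N^*_{\pi(z)}$, because $\omega(z)$ spans $\Lambda^cN^*_{\pi(z)}$. Choose $c$ of them, $\nu_1,\dots,\nu_c$, that form a basis of this space for general $z$.

Since $P$ vanishes on $Y$, its differential at a smooth point of $Y$ is conormal to $Y$. Hence the pull-back $\sigma\in H^0(Z,\cE(1))$ of $dP$ is a combination of $\nu_1,\dots,\nu_c$ whose coefficients are rational sections of $\cO(1)$. By (b) and \eqref{hyp}, Lemma~\ref{key} applies with $N=k+1$ and $r=c$. It shows that $\pi(\{\sigma=0\})\subset\tilde\cC_x\cap\sing X$ has dimension at least $k+1-c=\dim B-n+2$.
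\end{proof}

\begin{corollary}
Conjectures~\ref{ltconj} and~\ref{ddj} hold.
\end{corollary}

\begin{proof}
As $\dim X_B\leq n-1$, Theorem~\ref{singthm} applies whenever $\dim B\geq\max(n-2,\,2n-d-2)$. For $d\geq n$ this gives Conjecture~\ref{ltconj}. For smooth $X$ it gives
$$\dim\BF(X)\leq\max(n-3,\,2n-d-3).$$
The opposite inequality for $d\leq n$ is classical. Every hypersurface of degree at most $2n-3$ contains a line \cite{BV}, and $\BF(X)$ is locally cut out by $d+1$ equations in a Grassmannian of dimension $2n-2$.
\end{proof}

Theorem~\ref{singthm} also applies when $d=n-\lambda$ with $\lambda\geq0$, $\dim B=n-2$ and $\codim(X_B,X)\geq\lambda/2$. This includes \cite[Conjecture 1.3]{LT}, which asks for a singular point on $\tilde\cC_x$ when the codimension is at least $\lambda$ and the scheme of lines of $B$ through a general point is reduced.

\end{document}
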